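\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Kb}{\mathbf K}
\newcommand{\sH}{\mathsf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A flux law for magnetic tunneling]{A flux law for magnetic tunneling and the Aharonov-Bohm effect at the exponential scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

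\begin{abstract}
We study the decay of semi-classical eigenfunctions in the plane, in the presence of a smooth magnetic field and of arbitrarily many Aharonov-Bohm solenoids. In the classically forbidden region, every limit of $-h\log|u_h|$ is a supersolution of a degenerate elliptic equation whose source is the magnetic flux. This gives sharp lower bounds on eigenfunctions without symmetry, analyticity or genericity. In particular, $o(1/h)$ solenoids in the barrier, together with any field tending to zero, leave Agmon's decay rate exact. They also leave unchanged the tunneling exponent of a mirror symmetric double well. A number of solenoids of order $1/h$ can change that exponent, and we compute the new one for two rings of solenoids.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

For $-h^2\Delta+V$, the Agmon distance governs both the size of the ground state inside a barrier and the splitting between two symmetric wells \cite{HSj,Si}. The upper bounds come from weighted energy estimates, and they survive a magnetic field. The matching lower bounds come from positivity or from WKB constructions, and a magnetic field undermines both. Because phases can cancel, a magnetic eigenfunction may be far smaller than Agmon's estimate suggests.

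The exact magnetic exponent is known in special situations. These include the perturbative regime of Helffer and Sj\"ostrand \cite{HSj-pis}, radial wells in a uniform field \cite{FSW,HK0,Mo}, and a class of partially analytic magnetic wells \cite{FGMR}. For non-radial wells the splitting can vanish \cite{FSW-abs,BFG}, and lower bounds have been proved for generic parameters or on average \cite{FSW-low,FKSW}. For the eigenfunctions themselves, Carleman estimates give lower bounds $\ee^{-C/h}$ with an unspecified $C$ when the coefficients are smooth. Without magnetic field, reverse Agmon estimates for excited states are known in dimension one \cite{LL}, and under a control assumption near the caustic \cite{TW}.

Helffer and Kachmar \cite{HK} placed one Aharonov-Bohm solenoid at the center of each of two radial wells. They found that the flux changes the power of $h$ in the splitting, but not the exponent. This leads to two questions. Can the Aharonov-Bohm effect act at the exponential scale? How much flux is needed to produce a given gain in decay? We answer both by means of one inequality, Theorem~\ref{thm:law}, which holds for all eigenfunctions and at all field strengths.

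\subsection{The Hamiltonian}

Let $\Fb(x)=|x|^{-2}(-x_2,x_1)$, so that $\curl\Fb=2\pi\delta_0$. We consider
\begin{equation}\label{eq:H}
\sH_h=(-\ii h\nabla-\Ab_h)^2+V,\qquad \Ab_h=\Ab_h^0+\sum_{j=1}^{N_h}\alpha_j\Fb(x-y_j).
\end{equation}
Here $V\in C^\infty(\R^2;\R)$ is bounded from below, $\Ab_h^0$ is smooth and real, and $\sH_h$ is the Friedrichs extension from smooth functions with compact support away from the poles $y_j$. The poles, their number $N_h$ and their fluxes $\alpha_j\in\R$ may depend on $h$, which tends to $0$ along a sequence.

A gauge transformation changes $\alpha_j$ by any multiple of $h$ and preserves the modulus of the eigenfunctions. So only the fractional part $\gamma_j\in[0,1)$ of $\alpha_j/h$ matters. We assume throughout that
\begin{equation}\label{eq:ass}
B_h:=\curl\Ab_h^0\to B\ \text{ in }C^2_{\rm loc},\qquad
\mu_h:=2\pi h\sum_j\gamma_j\delta_{y_j}\to\mu\ \text{ vaguely},
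\end{equation}
and we introduce the \emph{flux measure}
\[\varrho=|B|\,\dd x+\mu .\]
If $N_h=\cO(1/h)$, the second condition in \eqref{eq:ass} holds along a subsequence. If $N_h=o(1/h)$, it holds with $\mu=0$.

\subsection{The flux law}

Let $u_h$ be normalized eigenfunctions of $\sH_h$ with eigenvalues $E_h\to E$. A \emph{profile} on an open set $\Omega$ is a function $d:\Omega\to\R$ such that, along a subsequence,
\[-h\log|u_h|\to d\quad\text{locally in measure on }\Omega .\]
Where $V\geq E$, we define for $\xi\in\R^2$
\begin{equation}\label{eq:K}
k(x,\xi)=\bigl(|\xi|^2-(V(x)-E)\bigr)_+^{1/2},\qquad \Kb(x,\xi)=k(x,\xi)\frac{\xi}{|\xi|},
\end{equation}
with $\Kb(x,0)=0$.

\begin{theorem}\label{thm:law}
Let $\Omega$ be a connected component of $\{V>E\}$. Either $-h\log|u_h|\to+\infty$ locally in measure on $\Omega$, or there is a profile on $\Omega$. Every profile $d$ belongs to $W^{1,q}_{\rm loc}(\Omega)$ for $1\leq q<2$, and satisfies
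\begin{equation}\label{eq:law}
\dv\Kb(x,\nabla d)\leq\varrho\quad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{theorem}

\begin{remark}~
\begin{enumerate}[i)]
\item If $V$ is constant and there is no field, $\ee^{(-\xi+\ii\eta)\cdot x/h}$ is a solution exactly when $\eta\perp\xi$ and $|\eta|^2=|\xi|^2-(V-E)$. Thus $k$ is the transverse momentum that a wave must carry to decay faster than Agmon's rate. Inequality \eqref{eq:law} says that only flux can create this momentum. The operator in \eqref{eq:law} also governs the real part of a complex eikonal, and was studied in that context by Magnanini and Talenti \cite{MT}.
\item By complex conjugation, one may define $\mu_h$ with the fractional parts of $-\alpha_j/h$ instead. If all the fluxes are equal to $\alpha$, each pole therefore counts for $2\pi h\operatorname{dist}(\alpha/h,\Z)$. This weight is optimal, and so is the coefficient of $|B|$; see Theorems~\ref{thm:sw} and~\ref{thm:ring}. We do not claim optimality for mixtures of solenoids of both signs.
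\end{enumerate}
\end{remark}

\subsection{Decay away from potential wells}

From now on in this introduction, we suppose that
\begin{equation}\label{eq:W}
\begin{cases}
E=\min V<\liminf_{|x|\to\infty}V,\\
Z=\{V=E\}\text{ is finite},\\
\text{a fixed neighborhood of $Z$ contains no pole outside $Z$.}
\end{cases}
\end{equation}
The wells may be degenerate, and each may carry a solenoid, as in \cite{HK}. We denote by $d_V$ the Agmon distance, associated with the metric $(V-E)\dd x^2$. The next two theorems apply to all eigenfunctions with $E_h\to E$, and in particular to ground states.

\begin{theorem}\label{thm:level}
Every subsequence of $(u_h)$ admits a profile on $\R^2\setminus Z$. Every profile $d$ has the following properties.
\begin{enumerate}[\rm i)]
\item $d\geq d_V(\cdot,Z)$, and there is $z\in Z$ such that $\essinf_Ud=0$ for every neighborhood $U$ of $z$.
\item Inequality \eqref{eq:law} holds in $\mathcal D'(\R^2)$.
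\item Let $\Sigma_t$ be the smallest closed set outside which $d\geq t$ almost everywhere. Then, for $0\leq t_1<t_2$,
\begin{equation}\label{eq:level}
\frac1{t_2-t_1}\int_{\{t_1<d<t_2\}}k(x,\nabla d)\,|\nabla d|\,\dd x\leq\varrho(\Sigma_{t_2}).
\end{equation}
\end{enumerate}
\end{theorem}

By the co-area formula, \eqref{eq:level} says that the integral of $k$ along a level curve of $d$ is at most the flux that the wave has already met.

\begin{theorem}\label{thm:sw}
Suppose that $Z=\{0\}$.
\begin{enumerate}[\rm i)]
\item If $\varrho=0$, for instance if $N_h=o(1/h)$ and $B=0$, then $-h\log|u_h|\to d_V(\cdot,0)$ locally in measure. For every non-empty open set $U$,
\[\lim_{h\to0}\,-h\log\|u_h\|_{L^2(U)}=\inf_{x\in U}d_V(x,0).\]
\item If $V=V(r)$ is radial, $\mu=0$, and $|B|\leq b_0$ for a constant $b_0>0$, then for every $R>0$,
\[\limsup_{h\to0}\,-h\log\|u_h\|_{L^2(|x|>R)}\leq\int_0^R\sqrt{V(r)-E+\tfrac14b_0^2r^2}\,\dd r .\]
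Equality holds for the lowest radial eigenfunction in the uniform field $b_0$.
\end{enumerate}
\end{theorem}

In i), the field may tend to zero arbitrarily slowly. In ii), it need not be radial, small or of one sign.

\subsection{Double potential wells and tunneling}

Let $\Phi(x_1,x_2)=(-x_1,x_2)$. In addition to \eqref{eq:W}, we suppose that $Z=\{x_\ell,x_r\}$ with $x_\ell\in\{x_1<0\}$, that no pole lies on $\{x_1=0\}$, and that
\begin{equation}\label{eq:mirror}
V\circ\Phi=V,\qquad \Ab_h\circ\Phi=\Phi\Ab_h .
\end{equation}
Thus the field is odd in $x_1$, and mirror solenoids carry opposite fluxes. The operator $\sH_h$ preserves parity in $x_1$. Let $\lambda_{\rm ev}(h)$ and $\lambda_{\rm odd}(h)$ be its lowest even and odd eigenvalues, and let $S=d_V(x_\ell,x_r)$.

\begin{theorem}\label{thm:dw}
There is $C>0$ such that, for small $h$,
\[\ee^{-C/h}\leq\lambda_{\rm odd}(h)-\lambda_{\rm ev}(h)\leq\ee^{-(S+o(1))/h}.\]
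If $\varrho=0$, then
\[\lambda_{\rm odd}(h)-\lambda_{\rm ev}(h)=\ee^{-(S+o(1))/h}.\]
\end{theorem}

\begin{remark}
With half-integer flux, the operator of \cite{HK} is gauge equivalent to one satisfying \eqref{eq:mirror}. The lower bounds are false if the reflection is replaced by the inversion $x\mapsto-x$. Indeed, take $V$ even and a single solenoid of flux $h/2$ at the origin. Then $u\mapsto|x|^{-1}(x_1+\ii x_2)\bar u$ commutes with $\sH_h$ and exchanges the two parities, so the splitting is zero.
\end{remark}

Our last result shows that $o(1/h)$ is the exact threshold. As in \cite{HK}, let $x_\ell=(-L/2,0)$, $x_r=(L/2,0)$ and
\[V(x)=v(|x-x_\ell|)+v(|x-x_r|).\]
Here $v(|\cdot|)$ is smooth and supported in $\{|x|<L/2\}$, and its minimum is negative, non-degenerate and attained only at $0$.

Fix $R\in(0,L/2)$, $\gamma\in(0,\frac12]$ and $\beta>0$. Put $N$ equally spaced solenoids of flux $h\gamma$ on the circle $|x-x_\ell|=R$, with $h\gamma N\to\beta$. Add their mirror images, with flux $-h\gamma$, and take $\Ab^0_h=0$.

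\begin{theorem}\label{thm:ring}
The two lowest eigenvalues of this operator satisfy
\[\lambda_2(h)-\lambda_1(h)=\ee^{-(2d_\beta(L/2)+o(1))/h},\]
where
\[d_\beta(r)=\int_0^r\sqrt{v(t)-v(0)+\beta^2t^{-2}\mathbf 1_{t>R}}\;\dd t .\]
\end{theorem}

Since $2d_\beta(L/2)>S$, the Aharonov-Bohm effect acts here at leading order.

\subsection{Organization}

In Section~\ref{sec:dirac}, we rewrite the eigenvalue equation as a Dirac system. Once the phase is treated as an extra variable, this system becomes a single real-linear equation of the type studied by Bers and Vekua \cite{Ve}. Such equations were used for Landis' conjecture, with real solutions and $V\geq0$, by Kenig, Silvestre and Wang \cite{KSW}; see \cite{DFR} for Dirac operators.

In Section~\ref{sec:est}, we average over the phase and obtain a priori estimates, using truncations as in \cite{BG,BM}. In Section~\ref{sec:law}, we find a pointwise monotonicity inequality and prove Theorem~\ref{thm:law} by Minty's argument \cite{Mi}. Section~\ref{sec:sw} contains the proofs of Theorems~\ref{thm:level} and~\ref{thm:sw}, and Section~\ref{sec:dw} those of Theorems~\ref{thm:dw} and~\ref{thm:ring}.

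\section{Reduction to a first order equation}\label{sec:dirac}

In Sections~\ref{sec:dirac}--\ref{sec:law}, $u=u_h$ is as in Theorem~\ref{thm:law} and $\alpha_j=h\gamma_j$. We fix a connected open set $O\Subset\Omega$, and we write $O_h$ for $O$ minus the poles. The function $u$ is smooth on $O_h$. By unique continuation, it does not vanish identically there. We identify $\R^2$ with $\mathbb C$, keep the dot for the real scalar product, and put $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection{The Dirac system}

For a real vector field $a$, let
\[\nabla^a=\nabla-\ii a,\qquad 2\partial^a=\nabla_1^a-\ii\nabla_2^a,\qquad 2\bar\partial^a=\nabla_1^a+\ii\nabla^a_2 .\]
For small $h$, the function $m=(V-E_h-hB_h)^{1/2}$ is smooth and positive on $\overline O$. It converges in $C^2(\overline O)$ to $m_0=(V-E)^{1/2}$. Since $4\bar\partial^a\partial^a=(\nabla^a)^2-\curl a$, the eigenvalue equation reads
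\[4h^2\,\bar\partial^{\Ab_h/h}\partial^{\Ab_h/h}u=m^2u\quad\text{on }O_h .\]
We introduce
\[P=2h\,m^{-1/2}\partial^{\Ab_h/h}u,\qquad Q=m^{1/2}u,\qquad a=h^{-1}\Ab_h+\tfrac12\nabla^\perp\log m .\]
Then $\bar\partial^a=\bar\partial^{\Ab_h/h}+\frac12\bar\partial\log m$ and $\partial^a=\partial^{\Ab_h/h}-\frac12\partial\log m$. Hence
\begin{equation}\label{eq:dirac}
2h\,\bar\partial^aP=mQ,\qquad 2h\,\partial^aQ=mP\quad\text{on }O_h .
\end{equation}
On $O_h$ we have $h\curl a=\widetilde B$, where
\[\widetilde B:=B_h+\tfrac h2\Delta\log m\to B\quad\text{uniformly on }O.\]
Finally, $\|(-\ii h\nabla-\Ab_h)u\|^2\leq E_h-\inf V$, so that
\begin{equation}\label{eq:L2}
\int_O\bigl(|P|^2+|Q|^2\bigr)\dd x\leq C .
\end{equation}

\begin{lemma}\label{lem:pole}
For fixed $h$, $|P|+|Q|=\cO(|x-y_j|^{-\gamma_j})$ near a pole $y_j\in O$.
\end{lemma}

\begin{proof}
By the diamagnetic and Kato inequalities, $|u|\in H^1$ satisfies $h^2\Delta|u|\geq(V-E_h)|u|$ off the poles. Points have zero capacity, so this holds across the poles, and $u$ is locally bounded.

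Let $z=x-y_j$. Near $z=0$ we have $\bar\partial^a=\bar\partial+\gamma_j/(2\bar z)+\bar\partial\psi$ for a smooth function $\psi$. By \eqref{eq:dirac}, $\bar\partial(|z|^{\gamma_j}\ee^\psi P)$ is bounded on a punctured disc. Thus $|z|^{\gamma_j}\ee^\psi P$ is the sum of a bounded Cauchy transform and of a square integrable holomorphic function. The latter has a removable singularity.
\end{proof}

\subsection{The phase as a variable}

Let $\theta\in\T=\R/2\pi\Z$, and let $\av{\cdot}$ denote the mean value in $\theta$. On $O_h\times\T$, we introduce the vector fields
\[X_j=\partial_j-a_j\partial_\theta,\qquad X=(X_1,X_2),\qquad X^\perp=(-X_2,X_1).\]
They satisfy
\begin{equation}\label{eq:X}
\av{Xf}=\nabla\av f,\qquad hX\cdot X^\perp=-h[X_1,X_2]=\widetilde B\,\partial_\theta .
\end{equation}
Because $m$ is real, \eqref{eq:dirac} gives a closed equation for one function:
\begin{equation}\label{eq:vekua}
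W:=\ee^{\ii\theta}P+\ee^{-\ii\theta}\overline Q,\qquad h(X_1+\ii X_2)W=m\overline W .
\end{equation}
Where $W\neq0$, we write
\[W=\ee^{-\sigma/h+\ii\vartheta},\qquad p=hX^\perp\vartheta .\]
Dividing \eqref{eq:vekua} by $W$, we get
\begin{equation}\label{eq:pb}
X\sigma=p+b,\qquad b=-m\,\ee^{-2\ii\vartheta}.
\end{equation}
For fixed $x$, the curve $\theta\mapsto W$ runs once around an ellipse centered at $0$, possibly degenerate. Hence, with the convention $\partial_\theta\vartheta=0$ on $\{W=0\}$,
\begin{equation}\label{eq:wind}
\av{|\partial_\theta\vartheta|}\leq1 .
\end{equation}
By Jensen's formula,
\[s_h:=\av\sigma=-h\log\max(|P|,|Q|).\]
The functions $\theta\mapsto\log|1+t\ee^{\ii\theta}|$, $|t|\leq1$, are bounded in every $L^r(\T)$ with $r<\infty$. So, wherever $s_h$ is finite,
\begin{equation}\label{eq:jensen}
\av{|\sigma-s_h|^r}\leq C_rh^r .
\end{equation}

To deal with the zeros of $W$, we set, for $0<\delta<1$,
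\[\sigma_\delta=-\tfrac h2\log(|W|^2+\delta^2),\qquad (p_\delta,b_\delta)=\frac{|W|^2}{|W|^2+\delta^2}\,(p,b).\]
These are smooth on $O_h\times\T$, and $X\sigma_\delta=p_\delta+b_\delta$ with $|b_\delta|\leq m$. The next lemma says that the zeros of $W$ are sinks of $p$.

\begin{lemma}\label{lem:div}
On $O_h\times\T$,
\[X\cdot p_\delta\leq|\widetilde B|\,|\partial_\theta\vartheta|+r_\delta,\qquad r_\delta=\frac{m^2\delta^2|W|^2}{2h(|W|^2+\delta^2)^2}.\]
For fixed $h$, $r_\delta$ is bounded uniformly in $\delta$ and tends to $0$ pointwise.
\end{lemma}

\begin{proof}
Consider the $1$-form $\omega=\operatorname{Im}(\overline W\dd W)/(|W|^2+\delta^2)$. Then $p_\delta=h(-\omega(X_2),\omega(X_1))$, and \eqref{eq:X} gives
\[X\cdot p_\delta=\widetilde B\,\omega(\partial_\theta)-h\,\dd\omega(X_1,X_2).\]
We have $|\omega(\partial_\theta)|\leq|\partial_\theta\vartheta|$ and
\[\dd\omega(X_1,X_2)=\frac{2\delta^2}{(|W|^2+\delta^2)^2}\cdot\frac{|(X_1-\ii X_2)W|^2-|(X_1+\ii X_2)W|^2}4 .\]
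By \eqref{eq:vekua}, the last expression is at least $-r_\delta/h$.
\end{proof}

\section{A priori estimates}\label{sec:est}

\subsection{Some potential theory}

We consider real functions $s\in L^1_{\rm loc}(O)$ satisfying
\begin{equation}\label{eq:super}
\Delta s\leq\rho+\dv b,
\end{equation}
where $\rho\geq0$ is a measure and $b$ is a bounded vector field.

\begin{lemma}\label{lem:pot}~
\begin{enumerate}[\rm i)]
\item Solutions of \eqref{eq:super} belong to $W^{1,q}_{\rm loc}$ for $q<2$. Consider a sequence of solutions for which $\rho(O)$, $\|b\|_\infty$ and $\|s_-\|_{L^1(O)}$ stay bounded. Either it tends to $+\infty$ locally in measure, or a subsequence is bounded in $W^{1,q}_{\rm loc}(O)$ for all $q<2$.
\item Suppose that $\Delta s+e\leq f+\dv b$ in a disc punctured at $y$, with $f$ and $b$ bounded, and $e$ locally integrable and bounded from below. If $s\geq c\log|x-y|-C$ with $c\geq0$, then $s$ and $e$ are integrable near $y$, and
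\[\Delta s+e\leq f+\dv b+2\pi c\,\delta_y\]
in the whole disc.
\item If \eqref{eq:super} holds and $\rho$ has a bounded density, then for almost every $x$ with $D(x,\eta)\Subset O$,
\[s(x)\geq\frac1{\pi\eta^2}\int_{D(x,\eta)}s-\eta\|b\|_\infty-\eta^2\|\rho\|_\infty .\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\frac1{2\pi}\log|x|$. On a disc $D\Subset O$, we write
\[s=w+G*(\mathbf 1_D\rho)+G*\dv(\mathbf 1_Db),\]
with $w$ superharmonic. The last term is bounded. The last two terms are controlled in $W^{1,q}(D)$ by $\rho(D)$ and $\|b\|_\infty$.

In i), the functions $w$ are locally uniformly bounded from below, by the mean value inequality. So they tend to $+\infty$ locally uniformly, or they have a subsequence converging in $L^1_{\rm loc}(D)$ \cite[Thm.~4.1.9]{Ho}. Along such a subsequence their Riesz masses are locally bounded, which gives the $W^{1,q}_{\rm loc}$ bound. Once a subsequence is bounded on one disc, the first alternative is excluded on any overlapping disc, for all further subsequences. We conclude by connectedness.

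In ii), we may assume $e\geq0$. The function $s-G*(f+\dv b)-c\log|x-y|$ is superharmonic and bounded from below in the punctured disc, so it extends superharmonically. Its Riesz measure dominates $e$ off $y$, and it is non-negative at $y$.

In iii), we may assume by mollification that $s$ is smooth. Its mean over the circle of radius $r$ then has derivative at most $\|b\|_\infty+r\|\rho\|_\infty/2$.
\end{proof}

\subsection{The averaged inequality}

Put $\rho_h=|\widetilde B|\dd x+\mu_h$. We call $\Gamma\in C^\infty(\R)$ \emph{admissible} if it is concave and non-decreasing, $\Gamma(0)=0$, and $\Gamma'$ and $\Gamma''$ are bounded.

\begin{lemma}\label{lem:avg}
Let $\Gamma$ be admissible and $\varphi\in C^1(\overline O)$. With $\Gamma$ and its derivatives evaluated at $\sigma_\delta-\varphi$, we have in $\mathcal D'(O)$
\[\Delta\av\Gamma-\av{\Gamma''\,(X\sigma_\delta-\nabla\varphi)\cdot p_\delta}\leq\|\Gamma'\|_\infty\bigl(\rho_h+\av{r_\delta}\bigr)+\dv\av{\Gamma'\,(b_\delta-\nabla\varphi)}.\]
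\end{lemma}

\begin{proof}
On $O_h$, we have
\begin{gather*}
\nabla\av\Gamma=\av{\Gamma'p_\delta}+\av{\Gamma'(b_\delta-\nabla\varphi)},\\
\dv\av{\Gamma'p_\delta}=\av{\Gamma''(X\sigma_\delta-\nabla\varphi)\cdot p_\delta}+\av{\Gamma'X\cdot p_\delta}.
\end{gather*}
Lemma~\ref{lem:div} and \eqref{eq:wind} give the inequality on $O_h$. Moreover,
\begin{equation}\label{eq:coer}
(X\sigma_\delta-\nabla\varphi)\cdot p_\delta\geq\tfrac12|p_\delta|^2-\tfrac12(m+|\nabla\varphi|)^2 .
\end{equation}
By Lemma~\ref{lem:pole}, $\av\Gamma\geq\|\Gamma'\|_\infty h\gamma_j\log|x-y_j|-C$ near $y_j$. Lemma~\ref{lem:pot} ii) then extends the inequality across the poles, and produces the term $\|\Gamma'\|_\infty\mu_h$.
\end{proof}

Take $\Gamma(t)=t$ and $\varphi=0$, and let $\delta\to0$ with $h$ fixed. The functions $\av{\sigma_\delta}$ increase to $s_h$, which is finite on a non-empty open set. By Lemma~\ref{lem:pot} i), $s_h\in L^1_{\rm loc}(O)$. In particular, $\{W=0\}$ is a null set, and
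\begin{equation}\label{eq:sh}
\Delta s_h\leq\rho_h+\dv\av b\quad\text{in }\mathcal D'(O).
\end{equation}
By \eqref{eq:L2}, we also have $\|(s_h)_-\|_{L^1(O)}=\cO(h)$.

\begin{proposition}\label{prop:comp}
Suppose that $s_h$ does not tend to $+\infty$ locally in measure on $O$. Along a subsequence, the following hold for $1<q<2$ and $r<\infty$.
\begin{enumerate}[\rm i)]
\item $s_h\rightharpoonup d$ in $W^{1,q}_{\rm loc}(O)$ and $\sigma\to d$ in $L^r_{\rm loc}(O\times\T)$, for some $d=d(x)\geq0$.
\item Let $0\leq\zeta\in C_c^\infty(O)$ and $\varphi\in C^1(\overline O)$. There is $C$ such that, for all $h$ and all admissible $\Gamma$,
\begin{equation}\label{eq:energy}
\int\zeta\,\av{-\Gamma''(\sigma-\varphi)\,(X\sigma-\nabla\varphi)\cdot p}\,\dd x\leq C\|\Gamma'\|_\infty .
\end{equation}
\item The fields $p$ and $X\sigma$ are bounded in $L^q_{\rm loc}(O\times\T)$, and $\av{X\sigma}=\nabla s_h$. Moreover $\av p\rightharpoonup p_*$ in $L^q_{\rm loc}(O)$, with $\dv p_*\leq\varrho$.
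\end{enumerate}
\end{proposition}

\begin{proof}
Assertion i) follows from Lemma~\ref{lem:pot} i), the Rellich theorem and \eqref{eq:jensen}.

For ii), we test Lemma~\ref{lem:avg} with $\zeta$ and move the derivatives onto $\zeta$. We use $|\Gamma(t)|\leq\|\Gamma'\|_\infty|t|$ and $|\sigma_\delta|\leq|\sigma|+1$. Then we let $\delta\to0$, using \eqref{eq:coer} and Fatou's lemma.

For iii), take $\varphi=0$ and $\Gamma'(t)=\frac\pi2-\arctan t$. Then \eqref{eq:energy} gives
\begin{equation}\label{eq:weighted}
\int\zeta\,\av{(1+\sigma^2)^{-1}|p|^2}\,\dd x\leq C .
\end{equation}
By H\"older's inequality and i), $p$ is bounded in $L^q_{\rm loc}$. By \eqref{eq:pb}, so is $X\sigma$. Dominated convergence as $\delta\to0$ gives $\nabla s_h=\av{X\sigma}$. Thus \eqref{eq:sh} reads $\dv\av p\leq\rho_h$, and we pass to a weak limit.
\end{proof}

We work along this subsequence until the end of Section~\ref{sec:law}, and we will use the following observation. Let $f$ be bounded and smooth on $\{W\neq0\}\subset O_h\times\T$, with $Xf\in L^1_{\rm loc}(O\times\T)$. Then
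\begin{equation}\label{eq:ibp}
\av{Xf}=\nabla\av f\quad\text{in }\mathcal D'(O).
\end{equation}
Indeed, multiply $f$ by $\psi(\sigma/T)$, where $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. The error is $\cO(|X\sigma|/T)$, which disappears as $T\to\infty$. The poles are removed by cut-off functions whose gradients tend to $0$ in $L^1$.

\subsection{Back to the eigenfunction}

\begin{lemma}\label{lem:u}
We have $-h\log|u_h|\to d$ locally in measure on $O$.
\end{lemma}

\begin{proof}
We must show that $|Q|$ is rarely much smaller than $|P|$. The function $M=\av{|X\sigma|+|p|}$ is bounded in $L^1_{\rm loc}$, and
\[XW=\ee^{\ii\theta}\nabla^aP+\ee^{-\ii\theta}\overline{\nabla^aQ}.\]
Taking Fourier coefficients in $\theta$, we get
\[h|\nabla^aP|+h|\nabla^aQ|\leq CM|P|\quad\text{on }\{|Q|<|P|\}.\]
On this set, \eqref{eq:dirac} shows that $\tau=Q/P$ satisfies
\[h|\nabla\tau|\leq CM,\qquad 2h\,\partial\tau=m+\cO(|\tau|M).\]
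For $T\geq1$, choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\ee^{-2T}]$, $\chi=0$ on $[\ee^{-T},\infty)$, and $|t\chi'(t)|\leq2/T$. The function $f=\tau\chi(|\tau|)$, extended by $0$, satisfies
\[2h\,\partial f=m\,\chi(|\tau|)+\cO(M/T).\]
Integrating against $\zeta$ and using \eqref{eq:ibp}, we find
\[\int_{\{|Q|<\ee^{-2T}|P|\}}\zeta\,\dd x\leq C(h+1/T).\]
Choose $T=c/h$ with $c>0$ arbitrary. This gives $-h\log|Q|-s_h\to0$ locally in measure.
\end{proof}

\section{Proof of the flux law}\label{sec:law}

It remains to prove that $p_*=\Kb(x,\nabla d)$. This does not follow from \eqref{eq:pb}, because $b$ oscillates at the scale $h$.

\subsection{A pointwise monotonicity inequality}

Fix $\nu\in\mathbb C$ with $0<|\nu|<1$. Define real smooth periodic functions $g_1,g_2$ by
\[\log(1-\nu\ee^{-2\ii\vartheta})=g_1(\vartheta)+\ii g_2(\vartheta).\]
The analogues of $\sigma$ and $p$ for the function $Y=W-\nu\overline W$ are
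\[\sigma^\nu=\sigma-hg_1,\qquad p^\nu=p+hX^\perp g_2=(1+g_2')\,p .\]
We also introduce the vectors
\[\xi^\nu=-\frac m2\Bigl(\frac1\nu+\bar\nu\Bigr),\qquad f^\nu=-\frac m2\Bigl(\frac1\nu-\bar\nu\Bigr).\]
They point in the same direction, and $|\xi^\nu|^2-|f^\nu|^2=m^2$. Their uniform limits as $h\to0$ therefore satisfy $f^\nu_0=\Kb(x,\xi_0^\nu)$. As $\nu$ varies, $\xi_0^\nu(x)$ runs over all vectors of length larger than $m_0(x)$.

\begin{lemma}\label{lem:mono}
On $\{W\neq0\}$, we have $(X\sigma^\nu-\xi^\nu)\cdot(p^\nu-f^\nu)\geq0$.
\end{lemma}

\begin{proof}
Since $(1-|\nu|^2)W=Y+\nu\overline Y$, equation \eqref{eq:vekua} becomes
\[h(X_1+\ii X_2)(Y+\nu\overline Y)=m(\overline Y+\bar\nu Y).\]
By the definitions of $\sigma^\nu$ and $p^\nu$,
\[h(X_1+\ii X_2)Y=-(X\sigma^\nu-p^\nu)Y,\qquad h(X_1+\ii X_2)\overline Y=-(X\sigma^\nu+p^\nu)\overline Y .\]
Consequently,
\[(X\sigma^\nu-p^\nu+m\bar\nu)\,Y=-\nu\,(X\sigma^\nu+p^\nu+m/\nu)\,\overline Y .\]
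Put $U_1=X\sigma^\nu-\xi^\nu$ and $U_2=p^\nu-f^\nu$. Taking moduli gives $|U_1-U_2|=|\nu|\,|U_1+U_2|$. Hence
\[4\,U_1\cdot U_2=(1-|\nu|^2)\,|U_1+U_2|^2\geq0 .\qedhere\]
\end{proof}

\subsection{The quadratic term}

Fix $0\leq\zeta\in C_c^\infty(O)$ and $\varphi\in C^1(\overline O)$. For $0<\varepsilon<1$, let $\kappa_\varepsilon\in C_c^\infty((-\varepsilon,\varepsilon);[0,1])$ satisfy $\kappa_\varepsilon(0)=1$.

\begin{lemma}\label{lem:quad}
There is $C$, independent of $\varepsilon$, such that
\[\limsup_{h\to0}\int\zeta\,\av{\kappa_\varepsilon(\sigma-\varphi)\,(X\sigma-\nabla\varphi)\cdot p^\nu}\,\dd x\leq C\varepsilon .\]
\end{lemma}

\begin{proof}
Let $\Gamma'(t)=\int_t^\infty\kappa_\varepsilon$, so that $0\leq\Gamma'\leq2\varepsilon$. With $p$ in place of $p^\nu$, the claim is \eqref{eq:energy}. The difference between the two integrals is
\[-h\int\zeta\,\av{X\Psi\cdot X^\perp g_2}\,\dd x,\qquad\text{where }\Psi=\Gamma'(\sigma-\varphi).\]
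The function $\Psi$ is $C^1$ on $O_h\times\T$ and vanishes near $\{W=0\}$. By \eqref{eq:weighted}, $X\Psi$ is bounded in $L^2_{\rm loc}(O\times\T)$.

We expand $X\cdot(g_2X^\perp\Psi)$, use \eqref{eq:X}, and integrate by parts in $\theta$. This gives, in $\mathcal D'(O_h)$,
\[-h\av{X\Psi\cdot X^\perp g_2}=h\dv\av{g_2X^\perp\Psi}+\widetilde B\,\av{\Psi\,\partial_\theta g_2}.\]
The vector field is in $L^2_{\rm loc}(O)$, and the other two terms are in $L^1_{\rm loc}(O)$. Logarithmic cut-off functions therefore extend the identity across the poles.

Now we test with $\zeta$. The first term on the right contributes $\cO(h)$. By \eqref{eq:wind}, the second contributes $\cO(\varepsilon)$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Since $Xg_1\cdot p=0$, Lemma~\ref{lem:mono} reads
\[(X\sigma-\nabla\varphi)\cdot p^\nu+(\nabla\varphi-\xi^\nu)\cdot p^\nu-f^\nu\cdot X\sigma^\nu+\xi^\nu\cdot f^\nu\geq0 .\]
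We multiply by $\zeta\kappa_\varepsilon(\sigma-\varphi)$ and integrate over $O\times\T$. The first term is controlled by Lemma~\ref{lem:quad}.

The other terms are bounded in $L^{3/2}_{\rm loc}$. In them, we may therefore replace $\kappa_\varepsilon(\sigma-\varphi)$ by its $L^3_{\rm loc}$ limit $\kappa_\varepsilon(d-\varphi)$, which does not depend on $\theta$. By \eqref{eq:ibp},
\[\av{p^\nu}=\av p+h\nabla^\perp\av{g_2}\rightharpoonup p_*,\qquad \av{X\sigma^\nu}=\nabla\bigl(s_h-h\av{g_1}\bigr)\rightharpoonup\nabla d .\]
Letting $h\to0$, we obtain
\[\int\zeta\,\kappa_\varepsilon(d-\varphi)\bigl[(\nabla\varphi-\xi_0^\nu)\cdot p_*-f_0^\nu\cdot\nabla d+\xi_0^\nu\cdot f_0^\nu\bigr]\dd x\geq-C\varepsilon .\]
Now let $\varepsilon\to0$. As $\nabla d=\nabla\varphi$ almost everywhere on $\{d=\varphi\}$, and $\zeta$ is arbitrary,
\[(\nabla d-\xi_0^\nu)\cdot(p_*-f_0^\nu)\geq0\quad\text{a.e. on }\{d=\varphi\}.\]
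A Sobolev function agrees with a $C^1$ function outside a set of arbitrarily small measure \cite[Sec.~6.6]{EG}. So countably many sets $\{d=\varphi\}$ cover almost all of $O$. Using a countable dense set of $\nu$, we conclude that, for almost every $x$,
\begin{equation}\label{eq:minty}
(\nabla d(x)-\xi)\cdot\bigl(p_*(x)-\Kb(x,\xi)\bigr)\geq0\quad\text{whenever }|\xi|>m_0(x).
\end{equation}

Suppose first that $|\nabla d|>m_0$. Taking $\xi=\nabla d\pm t\eta$, with $\eta\in\R^2$ and $t\downarrow0$, we get $p_*=\Kb(x,\nabla d)$. Suppose next that $|\nabla d|\leq m_0$. If $p_*\neq0$, then $\xi=(m_0+t)p_*/|p_*|$ violates \eqref{eq:minty} for small $t>0$. Hence $p_*=0=\Kb(x,\nabla d)$. Proposition~\ref{prop:comp} iii) now gives \eqref{eq:law} on $O$.

Finally, $s_h\leq-h\log|u_h|+\cO(h)$. Thus Proposition~\ref{prop:comp} applies, for $O$ large, to any subsequence along which $-h\log|u_h|$ does not tend to $+\infty$. We exhaust $\Omega$ by connected open sets and extract a diagonal subsequence. By Lemma~\ref{lem:u}, the limit $d$ is a profile, and every profile is obtained in this way.
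\end{proof}

\begin{remark}\label{rem:upper}
Let $\Sigma$ be a compact subset of an open set $U\Subset\Omega$ which contains no pole. Apply Lemma~\ref{lem:pot} iii) to \eqref{eq:sh}, and let $h\to0$ and then $\eta\to0$. Along a subsequence with profile $d$, this gives
\[\liminf_{h\to0}\,-h\log\|u_h\|_{L^2(\Sigma)}\geq\essinf_Ud .\]
If there is no profile, then $s_h\to+\infty$ locally in measure, and the same argument shows that the left-hand side is $+\infty$.
\end{remark}

\section{Decay away from the wells}\label{sec:sw}

We now assume \eqref{eq:W}. Agmon's estimate \cite{He} uses only the positivity of the kinetic energy, so it holds uniformly with respect to $\Ab_h$. It states that, for every $\varepsilon\in(0,1)$ and small $h$,
\begin{equation}\label{eq:agmon}
\bigl\|\ee^{(1-\varepsilon)d_V(\cdot,Z)/h}u_h\bigr\|_{L^2(\R^2)}\leq\ee^{\varepsilon/h}.
\end{equation}
Note also that the ground state energy tends to $E$. To see this, use a test function supported in a small disc without poles near a well, where $\Ab_h$ is small in a suitable gauge.

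\subsection{Leaving a well}

The flux law holds only where $V>E$. The following Rellich type estimate connects it to the mass in the wells.

\begin{lemma}\label{lem:well}
Let $z\in Z$ and $r=|x-z|$. For every sufficiently small $\eta>0$, and then for small $h$,
\[\|u_h\|_{L^2(r<\eta)}\leq\ee^{3\eta/h}\|u_h\|_{L^2(\eta/2<r<3\eta)} .\]
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ for $r\leq\eta$ and supported in $\{r\leq2\eta\}$. Put
\[D=-\ii h\nabla-\Ab_h,\quad \mathsf G=\tfrac\ii h(x-z)\cdot D+\tfrac12,\quad w=\ee^{r/h}\chi u_h,\quad q=V-E_h-1 .\]
Away from $z$, we have
\[(D^2+q)w+\frac{2h}r\,\mathsf Gw=\ee^{r/h}[D^2,\chi]u_h .\]
We take the real part of the scalar product with $\mathsf Gw$. The second term on the left is non-negative. For the first, integration by parts gives
\begin{gather*}
\operatorname{Re}(D^2w,\mathsf Gw)\geq\tfrac12\|Dw\|^2-C\eta\|w\|\,\|Dw\|,\\
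\operatorname{Re}(qw,\mathsf Gw)=-\tfrac12\int(q+r\partial_rq)|w|^2\dd x .
\end{gather*}
The error in the first line comes from $[D_1,D_2]=\ii hB_h$.

There may be a pole at $z$, so these integrations are performed on $\{r>\delta\}$. The function $w$ is bounded, as in the proof of Lemma~\ref{lem:pole}. Since $Dw\in L^2$, we have $\liminf_{\delta\to0}\delta\int_{r=\delta}|Dw|^2=0$. Hence the boundary terms vanish along a sequence $\delta\to0$.

For small $\eta$ and $h$, $q+r\partial_rq$ is close to $-1$ on the support of $w$. Therefore
\[\|Dw\|+\|w\|\leq Ch^{-1}\ee^{2\eta/h}\|[D^2,\chi]u_h\| .\]
We conclude by Caccioppoli's inequality in the annulus.
\end{proof}

\subsection{Nonlinear test functions}

\begin{lemma}\label{lem:test}
Let $d\in W^{1,1}_{\rm loc}(\R^2)$ satisfy \eqref{eq:law} on $\R^2$. Let $\varphi$ be Lipschitz, and suppose that $w=d-\varphi$ is non-negative almost everywhere outside a compact set $\Sigma$. For $t>0$, put $g(w)=\min(t,w_-)$. Then $g(w)\in H^1(\R^2)$ and
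\[\int_{\{-t<w<0\}}\Kb(x,\nabla d)\cdot\nabla w\,\dd x\leq t\,\varrho(\Sigma).\]
If $\mu=0$, the right-hand side can be replaced by $\int g(w)|B|\,\dd x$.
\end{lemma}

\begin{proof}
We have $|\xi-\Kb(x,\xi)|\leq(V-E)^{1/2}$. So $b=\nabla w-\Kb(x,\nabla d)$ is locally bounded, and $\Delta w\leq\varrho+\dv b$. We mollify at the scale $\varepsilon$ and test with $g(w_\varepsilon)$, which is supported in the $\varepsilon$-neighborhood of $\Sigma$:
\[\int_{\{-t<w_\varepsilon<0\}}\bigl(|\nabla w_\varepsilon|^2-b_\varepsilon\cdot\nabla w_\varepsilon\bigr)\dd x\leq\int g(w_\varepsilon)\varrho_\varepsilon\,\dd x .\]
The integrand on the left is bounded from below. It converges almost everywhere, because $\nabla w=0$ almost everywhere on $\{w=0\}\cup\{w=-t\}$. Fatou's lemma gives all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Start from any subsequence. By \eqref{eq:agmon}, the mass of $u_h$ concentrates on $Z$. After a further extraction, there are $z\in Z$ and $c>0$ such that $\liminf\|u_h\|_{L^2(D(z,\eta))}\geq c$ for every $\eta>0$. By Lemma~\ref{lem:well}, the norm of $u_h$ on $\{\eta/2<r<3\eta\}$ is at least $\ee^{-4\eta/h}$ for small $h$.

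The set $\{V>E\}=\R^2\setminus Z$ is connected. By Remark~\ref{rem:upper}, a profile $d$ exists on it, and
\[\essinf_{D(z,4\eta)}d\leq4\eta\quad\text{for all small }\eta .\]
The bound $d\geq d_V(\cdot,Z)$ follows from \eqref{eq:agmon} and Chebyshev's inequality. This proves i).

Near $Z$ we have $\mu=0$ and $d\geq0$. Off $Z$, inequality \eqref{eq:law} reads $\Delta d\leq\varrho+\dv b$, with $b=\nabla d-\Kb(x,\nabla d)$ locally bounded. Lemma~\ref{lem:pot} ii), with $c=0$, extends it across $Z$, and Lemma~\ref{lem:pot} i) gives $d\in W^{1,q}_{\rm loc}(\R^2)$. This proves ii).

Finally, $\Sigma_{t_2}$ is compact, since $d_V(x,Z)\to\infty$ as $|x|\to\infty$. So iii) is Lemma~\ref{lem:test} with $\varphi=t_2$ and $t=t_2-t_1$.
\end{proof}

\subsection{The single well operator}

Along a subsequence with profile $d$, convergence in measure implies that, for every open set $U$,
\begin{equation}\label{eq:lower}
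\limsup_{h\to0}\,-h\log\|u_h\|_{L^2(U)}\leq\essinf_Ud .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
i) If $\varrho=0$, then \eqref{eq:level} gives $|\nabla d|\leq(V-E)^{1/2}$ almost everywhere. So $d$ is locally Lipschitz, $d(0)=0$, and $d\leq d_V(\cdot,0)$. By Theorem~\ref{thm:level} i), the only profile is $d_V(\cdot,0)$. Hence the whole sequence converges. The formula for the norms follows from \eqref{eq:agmon} and \eqref{eq:lower}.

ii) Let $d$ be a profile, and set
\begin{gather*}
\psi(r)=\int_0^r\sqrt{V(t)-E+\tfrac14b_0^2t^2}\,\dd t,\qquad c=\essinf_{|x|>R}d-\psi(R),\\
\varphi(x)=c+\psi(\min(|x|,R)).
\end{gather*}
Then $w=d-\varphi\geq0$ outside $D(0,R)$. In this disc, $\Kb(x,\nabla\varphi)=b_0x/2$ has divergence $b_0$. Lemma~\ref{lem:test} and an integration by parts give
\[\int_{\{-t<w<0\}}\bigl(\Kb(x,\nabla d)-\Kb(x,\nabla\varphi)\bigr)\cdot\nabla w\,\dd x\leq\int g(w)\bigl(|B|-b_0\bigr)\dd x\leq0 .\]
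With $k=k(x,\xi)$ and $k'=k(x,\xi')$, we have
\[\bigl(\Kb(x,\xi)-\Kb(x,\xi')\bigr)\cdot(\xi-\xi')=(k-k')(|\xi|-|\xi'|)+\Bigl(\frac k{|\xi|}+\frac{k'}{|\xi'|}\Bigr)\bigl(|\xi||\xi'|-\xi\cdot\xi'\bigr).\]
This is positive when $k'>0$ and $\xi\neq\xi'$. Hence $\nabla g(w)=0$, so $g(w)=0$ and $d\geq\varphi$. Since $d$ has essential infimum $0$ near the origin, $c\leq0$. The inequality in ii) now follows from \eqref{eq:lower}.

In the uniform field $b_0$ and the symmetric gauge, $\sH_h$ acts on radial functions as $-h^2\Delta+V+b_0^2r^2/4$. Agmon's estimate for this operator gives the equality.
\end{proof}

\section{Interaction between the wells}\label{sec:dw}

Let $\Pi_\pm=\{\pm x_1>0\}$. Under \eqref{eq:mirror}, $\lambda_{\rm ev}$ and $\lambda_{\rm odd}$ are the lowest eigenvalues of the Neumann and Dirichlet realizations of $\sH_h$ in $\Pi_-$. Both tend to $E$.

\subsection{Comparison with a single well}

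\begin{lemma}\label{lem:compare}
Let $\sH'_h$ be an operator of the form \eqref{eq:H} which is gauge equivalent to $\sH_h$ in $\Pi_-$. Suppose that its potential is at least $E+2c$ in $\Pi_+$, with $c>0$. Let $u'_h$ be a normalized ground state of $\sH'_h$. Then, for small $h$,
\[\lambda_{\rm odd}-\lambda_{\rm ev}\geq c\,\|u_h'\|^2_{L^2(\Pi_+)} .\]
\end{lemma}

\begin{proof}
Let $\lambda'$ be the ground state energy of $\sH_h'$. Extending Dirichlet test functions by zero, we get $\lambda'\leq\lambda_{\rm odd}$. Splitting the energy of $u'_h$ between the two half-planes, we get
\[\lambda'\geq\lambda_{\rm ev}\|u_h'\|_{L^2(\Pi_-)}^2+(E+2c)\|u_h'\|^2_{L^2(\Pi_+)}\geq\lambda_{\rm ev}+c\,\|u'_h\|^2_{L^2(\Pi_+)}.\qedhere\]
\end{proof}

For the upper bounds, we fix a smooth function $\chi(x_1)$ equal to $1$ for $x_1\leq-\eta$ and to $0$ for $x_1\geq-\eta/2$. If $u$ is a finite energy solution of $\sH_hu=\lambda u$ in $\Pi_-$, then
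\begin{equation}\label{eq:ims}
\bigl((\sH_h-\lambda)\chi u,\chi u\bigr)=h^2\|\chi'u\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dw}]
By symmetry, the Agmon distance from $x_\ell$ to the axis $\{x_1=0\}$ is $S/2$. Apply \eqref{eq:ims} to the lowest even eigenfunction $u$, and use $\chi u$ as a Dirichlet test function. The upper bound follows from \eqref{eq:agmon}, on letting $\varepsilon$ and $\eta$ tend to $0$.

For the lower bounds, let $\sH_h'=\sH_h+V_1$, where $0\leq V_1\in C_c^\infty(\Pi_+)$ and $V_1(x_r)>0$. This operator satisfies \eqref{eq:W} with the single well $x_\ell$, and Lemma~\ref{lem:compare} applies to it. By Theorem~\ref{thm:level} and \eqref{eq:lower}, no subsequence of $-h\log\|u_h'\|_{L^2(\Pi_+)}$ tends to $+\infty$. This gives the bound $\ee^{-C/h}$.

The potential $V_1$ does not change the Agmon distance from $x_\ell$ to $\Pi_+$. If $\varrho=0$, Theorem~\ref{thm:sw} i) therefore gives $\|u_h'\|^2_{L^2(\Pi_+)}=\ee^{-(S+o(1))/h}$.
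\end{proof}

\subsection{Two rings of solenoids}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $\sH_h'$ be the operator with the left well and the left ring only. It is gauge equivalent to $\sH_h$ in $\Pi_-$. Choose a complex coordinate $z$ centered at $x_\ell$ in which the poles are the roots of $z^N=R^N$, and put $r=|z|$. The vector potential of $\sH_h'$ is
\begin{equation}\label{eq:ringA}
h\gamma\nabla\arg(z^N-R^N)=\begin{cases}
h\gamma\nabla\arg\bigl(1-(z/R)^N\bigr),&r<R,\\
h\gamma N\,\Fb(x-x_\ell)+h\gamma\nabla\arg\bigl(1-(R/z)^N\bigr),&r>R.
\end{cases}
\end{equation}
The two arguments on the right are single valued, and they are invariant under the rotation of angle $2\pi/N$.

\smallskip
\emph{The spectral gap.} The vector potential is a gradient in a fixed disc around the well. So the localization formula and the harmonic approximation \cite{He} apply as in the non-magnetic case. They show that the two lowest eigenvalues of $\sH_h'$, and those of the Neumann realization of $\sH_h$ in $\Pi_-$, are
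\begin{equation}\label{eq:gap}
v(0)+nh\sqrt{2v''(0)}+o(h),\qquad n=1,2 .
\end{equation}
They also show that the ground state $u_h'$ is $o(1)$-close in $L^2$ to a radial function times the gauge factor given by \eqref{eq:ringA}. Being simple, $u_h'$ is an eigenvector of the rotation of angle $2\pi/N$. Being close to an invariant function, it is invariant.

\smallskip
\emph{The profile of $u_h'$.} By \eqref{eq:ringA}, an invariant function has kinetic angular momenta in $hN(\Z-\gamma)$ for $r>R$. Since $\gamma\leq\frac12$, its kinetic energy dominates the potential $(h\gamma N)^2r^{-2}\mathbf 1_{r>R}$. Radial weights preserve invariance. Thus Agmon's argument gives \eqref{eq:agmon} for $u_h'$, with $d_\beta(r)$ in place of $d_V$. In particular, every profile satisfies $d\geq d_\beta$.

Conversely, $N\to\infty$, so every profile is radial. The measure $\mu$ is uniform on $\{r=R\}$ and has mass $2\pi\beta$. Testing Theorem~\ref{thm:level} ii) with radial functions, we get for almost every $r$
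\[r\,k(x,\nabla d)\operatorname{sign}d'(r)\leq\beta\,\mathbf 1_{r>R}.\]
This means that $d'\leq d_\beta'$. Since $\liminf_{r\to0}d(r)=0$, we conclude that $d=d_\beta$. Note that equality then holds in \eqref{eq:law}.

Lemma~\ref{lem:compare} and \eqref{eq:lower} now yield
\[\lambda_{\rm odd}-\lambda_{\rm ev}\geq\ee^{-(2d_\beta(L/2)+o(1))/h}.\]

\smallskip
\emph{The upper bound.} Let $\lambda'$ be the ground state energy of $\sH_h'$, and take $\eta<L/2-R$. After the gauge transformation, $w=\chi u_h'$ belongs to the domains of both realizations in $\Pi_-$, and $\|w\|\to1$. We use the decay of $u'_h$, Caccioppoli's inequality and \eqref{eq:ims}. They give
\[\|(\sH_h-\lambda')w\|^2\leq\epsilon_h,\qquad 0\leq\bigl((\sH_h-\lambda')w,w\bigr)\leq\epsilon_h,\]
with $\epsilon_h=\ee^{-(2d_\beta(L/2-\eta)+o(1))/h}$.

The min-max principle gives $\lambda_{\rm odd}\leq\lambda'+2\epsilon_h$. Temple's inequality and \eqref{eq:gap} give $\lambda_{\rm ev}\geq\lambda'-C\epsilon_h/h$. Letting $\eta\to0$, we obtain the matching upper bound.

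Finally, by \eqref{eq:gap}, the second even eigenvalue lies above $\lambda_{\rm odd}$ for small $h$. Hence $\lambda_1(h)=\lambda_{\rm ev}$ and $\lambda_2(h)=\lambda_{\rm odd}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L.~Boccardo, T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BM} L.~Boccardo, F.~Murat. Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. \emph{Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BFG} K.~Buck, C.~L.~Fefferman, J.~G\'omez-Serrano, A.~Hayat, J.~Shapiro, M.~I.~Weinstein. Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant. arXiv:2609.21078.

\bibitem{DFR} U.~Das, L.~Fanelli, L.~Roncal. Quantitative Landis-type result for Dirac operators. arXiv:2602.16049.

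\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy. \emph{Measure theory and fine properties of functions.} CRC Press, 1992.

\bibitem{FKSW} C.~L.~Fefferman, S.-Y.~Kwon, J.~Shapiro, M.~I.~Weinstein. Average lower bound on magnetic double-well tunneling with asymptotically large well separation. arXiv:2610.26637.

\bibitem{FSW} C.~L.~Fefferman, J.~Shapiro, M.~I.~Weinstein. Lower bound on quantum tunneling for strong magnetic fields. \emph{SIAM J. Math. Anal.} 54 (2022), 1105--1130.

\bibitem{FSW-abs} C.~L.~Fefferman, J.~Shapiro, M.~I.~Weinstein. Magnetic double-wells: absence of tunneling. arXiv:2509.02857.

\bibitem{FSW-low} C.~L.~Fefferman, J.~Shapiro, M.~I.~Weinstein. Magnetic double-wells: lower bounds on tunneling. arXiv:2511.13470.

\bibitem{FGMR} S.~Fournais, Y.~Guedes Bonthonneau, L.~Morin, N.~Raymond. Tunneling between magnetic wells in two dimensions. arXiv:2502.17290.

\bibitem{He} B.~Helffer. \emph{Semi-classical analysis for the Schr\"odinger operator and applications.} Lecture Notes in Math. 1336, Springer, 1988.

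\bibitem{HK0} B.~Helffer, A.~Kachmar. Quantum tunneling in deep potential wells and strong magnetic field revisited. \emph{Pure Appl. Anal.} 6 (2024).

\bibitem{HK} B.~Helffer, A.~Kachmar. Quantum tunneling and the Aharonov-Bohm effect. arXiv preprint, July 2024.

\bibitem{HSj} B.~Helffer, J.~Sj\"ostrand. Multiple wells in the semi-classical limit I. \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.

\bibitem{HSj-pis} B.~Helffer, J.~Sj\"ostrand. Effet tunnel pour l'\'equation de Schr\"odinger avec champ magn\'etique. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 14 (1987), 625--657.

\bibitem{Ho} L.~H\"ormander. \emph{The analysis of linear partial differential operators I.} Springer, 1983.

\bibitem{KSW} C.~Kenig, L.~Silvestre, J.-N.~Wang. On Landis' conjecture in the plane. \emph{Comm. Partial Differential Equations} 40 (2015), 766--789.

\bibitem{LL} C.~Laurent, M.~L\'eautaud. Uniform observation of semiclassical Schr\"odinger eigenfunctions on an interval. arXiv:2203.03271.

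\bibitem{MT} R.~Magnanini, G.~Talenti. On complex-valued solutions to a 2D eikonal equation. Part one: qualitative properties. \emph{Contemp. Math.} 238 (1999), 203--229.

\bibitem{Mi} G.~J.~Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{Mo} L.~Morin. Tunneling effect between radial electric wells in a homogeneous magnetic field. \emph{Lett. Math. Phys.} 114 (2024).

\bibitem{Si} B.~Simon. Semiclassical analysis of low lying eigenvalues II. Tunneling. \emph{Ann. of Math.} 120 (1984), 89--118.

\bibitem{TW} J.~A.~Toth, X.~Wu. Reverse Agmon estimates in forbidden regions. arXiv:1804.06380.

\bibitem{Ve} I.~N.~Vekua. \emph{Generalized analytic functions.} Pergamon Press, 1962.

\end{thebibliography}

\end{document}
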